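# The algebraic index theorem by Chern–Weil transgression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local algebraic index theorem of Chen and Dolgushev. It covers arbitrary K-theory classes, both on symplectic manifolds and on smooth affine symplectic varieties. We show that the Feigin–Felder–Shoikhet trace density comes from an ordinary Chern character form, for a trace given by Fourier inversion. This form makes sense for connections that are not flat. The Fedosov connection can therefore be deformed to a linear connection, where the form is exactly $\hat A\cdot\mathrm{ch}$.

## 1. Introduction

Let $M$ be a real symplectic manifold, or a smooth complex affine variety with an algebraic symplectic form, of dimension $2n$. Functions and forms are complex-valued and smooth in the first case, and regular in the second. Let $\mathbb A^+=(C(M)[[\hbar]],*)$ be a deformation quantization with Deligne–Fedosov class $[\Omega]$.

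Feigin, Felder and Shoikhet [FFS] attach to a matrix $P$ over $\mathbb A^+$ an explicit $2n$-form $\Psi(P)$, its *trace density*. The local algebraic index theorem [CD, Theorem 4] says that if $P$ is idempotent and $p=P|_{\hbar=0}$, then

$$
[\Psi(P)]=\Big[\hat A(M)\,e^{-[\Omega]/\hbar}\,\mathrm{ch}(\operatorname{im}p)\Big]_{2n}\quad\text{in } H^{2n}(M)((\hbar)).\tag{1}
$$

**Previous proofs.** The integrated theorem is due to Fedosov [F] and Nest–Tsygan [NT]. Bressler, Nest and Tsygan [BNT] proved a local version using cyclic and Lie algebra cohomology. For the explicit density $\Psi$ there are two known approaches.

* In [FFS] the case $P=1$ is proved by constructing a basic Hochschild cocycle and identifying its class. The identification uses the Feigin–Tsygan computation [FT] of the Lie algebra cohomology of large matrices over the Weyl algebra. Chen and Dolgushev [CD] reduce (1) to this computation of [FFS], using the classification of Fedosov connections. Cyclic extensions are given in [W, PPT].
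* The most direct proofs I know are those of Grady–Li–Li [GLL] and Gui–Li–Xu [GLX]. See also the survey [L] and the recent physical exposition [Z]. They build an $S^1$-equivariant extension of the density in the Batalin–Vilkovisky formalism. They then prove that its variation under a rescaling of $\hbar$ is exact, and compute the semiclassical limit as a sum of one-loop graphs.

**What is new.** The contribution of this paper is the proof. To every connection $\alpha$ on the Weyl bundle, flat or not, we attach a form

$$Z_\alpha(a)=\tau(a\star e^{H_\alpha}),$$

where $\tau$ is a trace and $H_\alpha$ is a curvature. We prove three facts about it.

1. It obeys the usual Chern–Weil identity (Proposition 2).
2. For flat connections it gives the trace density (Proposition 3).
3. For linear connections it gives the $\hat A$-form (Proposition 4).

Two straight-line homotopies then prove (1), with an explicit local primitive. To my knowledge, this description of $\Psi$ and the resulting proof are new.

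The proof uses no Hochschild, cyclic or Lie algebra cohomology, no Stokes formula on configuration spaces, no graph expansion and no limit in $\hbar$. We use Fedosov's construction only to state the theorem, and from [FFS, CD] we assume only the definition of $\Psi$.

**Borrowed ideas.** The transgression argument is that of Chern–Weil and Quillen [Q]. Our auxiliary variables form a Weil algebra, as in [MQ]. The simplex expansion of a Chern character comes from [JLO]. Perrot [P] used a formal Gaussian trace on a bimodule, with algebraic JLO formulas, to prove an index theorem for pseudodifferential symbols, and our trace is in the same spirit. The term $w$ below plays the role of the operator $\iota_\omega$ of [W]. Proposition 4 is a variant of Mehler's formula, which gives $\hat A$ in [G]. Making the idempotent independent of the fibre variables is also a step in [CD].

## 2. Definitions and statement

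Repeated indices are summed and commutators are graded.

### The Weyl bundle

Choose a local symplectic frame of $TM$. In the algebraic case such frames exist Zariski locally, by the symplectic Gram–Schmidt process. Let $y^1,\dots,y^{2n}$ be the fibre coordinates and put $\partial_i=\partial/\partial y^i$. The nonzero entries of the Poisson tensor are $B^{2r-1,2r}=-B^{2r,2r-1}=1$. Write $B(\xi,\xi')=B^{ij}\xi_i\xi'_j$.

The Weyl bundle $W$ has fibre $M_N(\mathbb C)[[y]]((\hbar))$, with the Moyal product

$$
a_0\star\cdots\star a_m=\exp\Big(\frac\hbar2\sum_{b<c}B(\xi_b,\xi_c)\Big)\,a_0\cdots a_m .\tag{2}
$$

Here $\xi_b$ is the gradient in $y$ acting on the factor $a_b$. In particular,

$$
[y^i,a]=\hbar B^{ij}\partial_ja,\qquad \tfrac12(y^i\star a+a\star y^i)=y^ia.\tag{3}
$$

Let $W^+\subset W$ be the subbundle with no negative powers of $\hbar$. We call multiples of the identity matrix *scalar*.

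A symplectic connection with curvature matrix $R$ acts on $W$-valued forms. Locally it is $\nabla=d+[\Gamma,\cdot\,]$, where $\hbar\Gamma$ is a scalar one-form, homogeneous quadratic in $y$. The two-form $\rho=d\Gamma+\Gamma\star\Gamma$ is globally defined, scalar and homogeneous quadratic in $y$. It satisfies

$$
[\rho,y^j]=-R^j_iy^i,\qquad\text{equivalently}\qquad \hbar B^{jl}\partial_l\partial_i\rho=R^j_i.\tag{4}
$$

For any $W$-valued one-form $\alpha$, put

$$
D_\alpha=\nabla+[\alpha,\cdot\,],\qquad F_\alpha=\rho+\nabla\alpha+\alpha\star\alpha .
$$

Call $\alpha$ *flat* if $F_\alpha$ is scalar and independent of $y$. In that case $dF_\alpha=0$ by the Bianchi identity.

Fedosov's construction [F, Chapter 5] provides a scalar $W^+$-valued one-form $A$ such that $A/\hbar$ is flat. Every $P\in M_N(C(M))[[\hbar]]$ is the value at $y=0$ of a unique section $\hat P$ of $W^+$ with $D_{A/\hbar}\hat P=0$, and $\hat P$ depends locally on $P$. The star product and the form $\Omega$ are defined by

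$$\widehat{P*Q}=\hat P\star\hat Q,\qquad \Omega=\hbar F_{A/\hbar}.$$

Every star product is equivalent to one of these [X, D]. As in [CD], we fix such a presentation of $\mathbb A^+$ in order to define $\Psi$.

### The trace density

Let $\Delta_m=\{0=u_0\le u_1\le\dots\le u_m\le1\}$. For $u\in\Delta_m$ and $W$-valued forms $a_0,\dots,a_m$, set

$$
\langle a_0,\dots,a_m\rangle_u=\exp\Big(\frac\hbar2\sum_{b<c}(1+2u_b-2u_c)B(\xi_b,\xi_c)\Big)\,a_0\cdots a_m\Big|_{y=0}.
$$

The Feigin–Felder–Shoikhet density of a section $a$ of $W$ is

$$
\Psi_\alpha(a)=(-\hbar)^n\sum_{\sigma\in S_{2n}}\operatorname{sgn}\sigma\int_{\Delta_{2n}}\operatorname{tr}\langle a,\partial_{\sigma(1)}\alpha,\dots,\partial_{\sigma(2n)}\alpha\rangle_u\,du .\tag{5}
$$

We put $\Psi(P)=\Psi_{A/\hbar}(\hat P)$. The classes $\hat A(M)$ and $\mathrm{ch}(\operatorname{im}p)$ are represented by

$$
\hat A(R)=\exp\Big(\frac12\operatorname{tr}\log\frac{R/2}{\sinh(R/2)}\Big),\qquad \mathrm{ch}(p)=\operatorname{tr}\big(p\,e^{(dp)^2}\big).
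$$

**Theorem.** *Let $P\in M_N(\mathbb A^+)$ be idempotent and let $p=P|_{\hbar=0}$. Then*

$$
\Psi(P)=\big[\hat A(R)\,e^{-\Omega/\hbar}\,\mathrm{ch}(p)\big]_{2n}+d\eta(P),
$$

*where the form $\eta(P)$ is given by (13) below and depends locally on $P$. Consequently $P\mapsto[\Psi(P)]$ defines a homomorphism $cl$ on $K_0(\mathbb A^+)$, and*

$$
cl(\Pi)=\big[\hat A(M)\,e^{-[\Omega]/\hbar}\,\mathrm{ch}(\Xi(\Pi))\big]_{2n}\qquad\text{for all }\Pi\in K_0(\mathbb A^+),
$$

*where $\Xi:K_0(\mathbb A^+)\to K_0(C(M))$ is the principal symbol map.*

*Normalization.* As in [CD], we omit factors of $2\pi i$. In [CD] all curvature forms are twice ours. The Liouville tensor there has components $(-2)^n\operatorname{sgn}\sigma$, so the density is $2^n\Psi$. Both sides of (1) are thus multiplied by $2^n$, and the two statements agree.

Sections 3 and 4 use only that $TM$ is a symplectic vector bundle of rank $2n$ with a symplectic connection. They therefore apply over a base of any dimension. We will need this for the product of $M$ with a line.

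## 3. A trace

We work in a local frame. Introduce even variables $k_1,\dots,k_{2n}$ and odd variables $\theta_1,\dots,\theta_{2n}$. Let $\Lambda$ be the supercommutative algebra obtained by adjoining the $\theta_i$ to the differential forms. The ideal $J\subset\Lambda$ generated by the $\theta_i$ and the one-forms is nilpotent.

Equip $M_N(\Lambda)[[y,k]]((\hbar))$ with the Moyal product in $y$, the $k_i$ being central. For a number $u$, consider the subspace

$$
\mathcal P_u=M_N(\Lambda)[[y]][k]((\hbar))\cdot e^{u\,k\cdot y}.
$$

Thus each coefficient of a power of $\hbar$ is $e^{uk\cdot y}$ times a *polynomial* in $k$. Each order of $\star$ is a bidifferential operator, so $\mathcal P_u\star\mathcal P_v\subset\mathcal P_{u+v}$.

Let $H=k\cdot y+\nu$, where $\nu\in\mathcal P_0$ is even and has coefficients in $J$. We write $e^H$ for the $\star$-exponential, which converges $k$-adically because $J$ is nilpotent. For $\nu=0$ it is the ordinary exponential, since $B(k,k)=0$. In general, Duhamel's formula gives the finite sum

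$$
e^{H}=\sum_{m\ge0}\int_{\Delta_m}e^{u_1k\cdot y}\star\nu\star e^{(u_2-u_1)k\cdot y}\star\cdots\star\nu\star e^{(1-u_m)k\cdot y}\,du.\tag{6}
$$

In each order in $\hbar$, the integrand is $e^{k\cdot y}$ times a polynomial in $k$ and $u$. Hence $e^H\in\mathcal P_1$. In the same way $e^{uH}\in\mathcal P_u$.

Define $I:\mathcal P_1\to M_N(\Lambda)((\hbar))$, order by order in $\hbar$, by

$$
I\big(k^\mu f(y)\,e^{k\cdot y}\big)=\big((-\partial)^\mu f\big)(0),
$$

where $\mu$ is a multi-index. This is the Fourier inversion formula for an integral over $y$ and $k$, taken as a definition.

**Lemma 1.**

(a) *$I$ vanishes on derivatives with respect to $y^i$ or $k_i$.*

(b) *$I(f\star g)=I(fg)$ for $f\in\mathcal P_u$ and $g\in\mathcal P_{1-u}$.*

(c) *$I$ is invariant under $k\mapsto k+\kappa$, for even elements $\kappa_i\in J$.*

*Proof.* (a) The two derivatives of $k^\mu fe^{k\cdot y}$ are

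$$k^\mu(\partial_if+k_if)\,e^{k\cdot y}\qquad\text{and}\qquad(\mu_ik^{\mu-e_i}f+k^\mu y^if)\,e^{k\cdot y}.$$

In each, the two terms have opposite images under $I$.

(b) Each term of $f\star g-fg$ has the form $B^{ij}\partial_if'\,\partial_jg'=\partial_i(B^{ij}f'\,\partial_jg')$, so (a) applies.

(c) The substitution is the finite Taylor sum $\exp(\kappa_i\,\partial/\partial k_i)$, so (a) applies again. ∎

For $f\in\mathcal P_1$, define the differential form

$$
\tau(f)=\hbar^{-n}\cdot\big(\text{coefficient of }\theta_1\cdots\theta_{2n}\text{ in }\operatorname{tr}I(f)\big).
$$

The map $\tau$ is linear over forms, commutes with $d$, and vanishes on $\theta$-derivatives. By Lemma 1(b) it also vanishes on $[\mathcal P_0,\mathcal P_1]$.

## 4. The Chern character form

Put

$$
w=(\theta\cdot y)\star(\theta\cdot y)=\hbar\sum_r\theta_{2r-1}\theta_{2r},\qquad
\delta=[\theta\cdot y,\cdot\,]=\psi^j\partial_j,\quad\text{where }\psi^j=\hbar\,\theta_iB^{ij}.
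$$

Then

$$
w^n/n!=\hbar^n\,\theta_1\cdots\theta_{2n},\qquad \psi^1\cdots\psi^{2n}=\hbar^{2n}\,\theta_1\cdots\theta_{2n}.\tag{7}
$$

For an arbitrary $W$-valued one-form $\alpha$, define

$$
H_\alpha=k\cdot y+w+\delta\alpha+F_\alpha,\qquad Z_\alpha(a)=\tau\big(a\star e^{H_\alpha}\big).
$$

Under a change of symplectic frame, let $k$ and $\theta$ transform dually to $y$. This preserves $\star$, $k\cdot y$, $\theta\cdot y$, $I$ and $\theta_1\cdots\theta_{2n}$. So for a section $a$ of $W$, both $Z_\alpha(a)$ and $Z_\alpha(\delta a)$ are globally defined forms, of mixed degree.

**Proposition 2.** *For every $\alpha$ and every section $a$ of $W$,*

$$dZ_\alpha(a)=Z_\alpha(D_\alpha a+\delta a).$$

*Proof.* The statement is local. The operator $\mathbf d=d+k_i\,\partial/\partial\theta_i$ is an odd derivation with square zero. Put

$$\beta=\Gamma+\alpha+\theta\cdot y,\qquad \mathbf D=\mathbf d+[\beta,\cdot\,].$$

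The properties of $\tau$ give $\tau\circ\mathbf D=d\circ\tau$. The curvature of $\beta$ is

$$
H'=\mathbf d\beta+\beta\star\beta=H_\alpha+\delta\Gamma ,
$$

and the Bianchi identity says $\mathbf DH'=0$. Since $\mathbf Da=D_\alpha a+\delta a$, we obtain

$$
d\,\tau(a\star e^{H'})=\tau\big((D_\alpha a+\delta a)\star e^{H'}\big).
$$

As $\Gamma$ is scalar and quadratic, $\delta\Gamma=\kappa\cdot y$ with even $\kappa_i\in J$. So $H'$ is obtained from $H_\alpha$ by the automorphism $k\mapsto k+\kappa$. By Lemma 1(c), we may replace $H'$ by $H_\alpha$ on both sides. ∎

**Proposition 3.** *If $\alpha$ is flat and $a$ is a section of $W$, then*

$$\Psi_\alpha(a)=\big[e^{-F_\alpha}Z_\alpha(a)\big]_{2n}.$$

*If also $D_\alpha a=0$, then $\Psi_\alpha(a)$ is closed, whatever the dimension of the base.*

*Proof.* We first show that, for $W$-valued forms $a_b$,

$$
I\big(a_0\star e^{u_1k\cdot y}\star a_1\star e^{(u_2-u_1)k\cdot y}\star\cdots\star a_m\star e^{(1-u_m)k\cdot y}\big)=\langle a_0,\dots,a_m\rangle_u.\tag{8}
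$$

The exponents to the left of $a_b$ add up to $u_b\,k\cdot y$, and those to its right add up to $(1-u_b)\,k\cdot y$. By (2), the product in (8) therefore equals

$$
e^{k\cdot y}\exp\Big(\frac\hbar2\sum_{b<c}B(\xi_b,\xi_c)+\frac\hbar2\sum_b(1-2u_b)B(\xi_b,k)\Big)\,a_0\cdots a_m .
$$

The map $I$ removes $e^{k\cdot y}$, substitutes $k=-\sum_c\xi_c$, and sets $y=0$. By antisymmetry of $B$, the second sum becomes $\sum_{b<c}(2u_b-2u_c)B(\xi_b,\xi_c)$. This proves (8).

Since $F_\alpha$ is central,

$$e^{-F_\alpha}Z_\alpha(a)=\tau\big(a\star e^{k\cdot y+w+\delta\alpha}\big).$$

Expand this by (6). Each factor $\delta\alpha=\psi^j\partial_j\alpha$ has form degree one, and $w$ has form degree zero. The component of form degree $2n$ thus has $2n$ factors $\delta\alpha$. These use up all the $\theta$'s, so it has no factor $w$. Moving the $\psi$'s to the left past the one-forms gives the sign $(-1)^{n(2n-1)}=(-1)^n$. By (7) and (8), the result is exactly (5).

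Now suppose $D_\alpha a=0$. Proposition 2 and $dF_\alpha=0$ give

$$
d\big(e^{-F_\alpha}Z_\alpha(a)\big)=\tau\big(\delta a\star e^{k\cdot y+w+\delta\alpha}\big).
$$

On the right every one-form comes with a $\theta$, so there is no component of form degree $2n+1$. Hence $d\Psi_\alpha(a)=0$. ∎

**Proposition 4.** $\;I(e^{k\cdot y+\rho})=\hat A(R)$.

*Proof.* Everything here is scalar and even. Put $H=k\cdot y+t\rho$ and $E=e^H$. By Lemma 1(b),

$$
\frac d{dt}I(E)=\int_0^1I\big(e^{uH}\star\rho\star e^{(1-u)H}\big)\,du=I(\rho\star E)=I(\rho E).\tag{9}
$$

The odd power series

$$\ell(x)=\frac1x-\frac12\coth\frac x2=\frac d{dx}\log\frac{x/2}{\sinh(x/2)}$$

satisfies

$$
\int_0^1e^{ux}\,du=\frac{e^x+1}2+\ell(x)(e^x-1).\tag{10}
$$

Take $x=[H,\cdot\,]$, acting on the column vector $y$. By (4), $xy$ is $-tRy$ plus a central term. Hence $x^{m+1}y=-tR\,x^my$ for $m\ge1$, and $\ell(x)$ acts on $(e^x-1)y$ as the matrix $-\ell(tR)$.

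Apply (10) to $y^i$ and $\star$-multiply on the right by $E$. The left side becomes

$$\int_0^1e^{uH}\star y^i\star e^{(1-u)H}\,du=\frac{\partial E}{\partial k_i}.$$

On the right, use $(e^xy)\star E=E\star y$ and (3). The result is

$$
\frac{\partial E}{\partial k_i}=y^iE+\ell(tR)^i_j\,\hbar B^{jl}\partial_lE .
$$

Multiply by $\frac12\partial_i\rho$, sum over $i$, and apply $I$. The left side gives zero by Lemma 1(a). On the right, $\frac12y^i\partial_i\rho=\rho$, and we integrate the last term by parts using Lemma 1(a) and (4). This gives

$$
I(\rho E)=\tfrac12\operatorname{tr}\big(R\,\ell(tR)\big)\,I(E).
$$

By (9), the polynomials $I(E)$ and $\hat A(tR)$ in $t$ satisfy the same first-order linear differential equation. Both equal $1$ at $t=0$, so they coincide. ∎

## 5. Proof of the theorem

Let $L$ be the real line in the smooth case and the affine line in the algebraic case, with coordinate $s$. Pull $W$ and $\nabla$ back to $M\times L$. For a closed form $\zeta$ on $M\times L$ we have

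$$
\zeta|_{s=1}-\zeta|_{s=0}=dT\zeta,\qquad T\zeta=\int_0^1\iota_{\partial/\partial s}\zeta\;ds .
$$

All coefficients below are polynomial in $s$, so this applies in both cases. Write $\alpha=A/\hbar$.

**Step 1: conjugate $\hat P$ to $p$.** Put

$$U=\hat P\star p+(1-\hat P)\star(1-p).$$

Then $\hat P\star U=U\star p$, and $U-1$ is a section of $W^+$ that vanishes at $y=\hbar=0$. The product $\star$ respects the grading $\deg y=1$, $\deg\hbar=2$. So $V=1+s(U-1)$ is invertible on $M\times L$ by the geometric series. Make the gauge transformation

$$
\tilde\alpha=V^{-1}\star\alpha\star V+V^{-1}\star\nabla V,\qquad \tilde P=V^{-1}\star\hat P\star V .
$$

Then $F_{\tilde\alpha}=V^{-1}\star F_\alpha\star V=\Omega/\hbar$ and $D_{\tilde\alpha}\tilde P=0$. By Proposition 3, the form $\Psi_{\tilde\alpha}(\tilde P)$ is closed on $M\times L$.

The pair $(\tilde\alpha,\tilde P)$ restricts to $(\alpha,\hat P)$ at $s=0$. At $s=1$ it restricts to a pair $(\alpha_1,p)$ with $F_{\alpha_1}=\Omega/\hbar$ and $D_{\alpha_1}p=0$. Using Proposition 3 once more, we get

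$$
\Psi(P)=\big[e^{-\Omega/\hbar}Z_{\alpha_1}(p)\big]_{2n}-dT\,\Psi_{\tilde\alpha}(\tilde P).\tag{11}
$$

**Step 2: deform to a linear connection.** Put $\alpha_0=(2p-1)\,dp$. Differentiating $p^2=p$ shows that $dp$ anticommutes with the involution $2p-1$. It follows that

$$
D_{\alpha_0}p=dp+[\alpha_0,p]=0,\qquad F_{\alpha_0}=\rho+2(dp)^2-(dp)^2=\rho+(dp)^2 .
$$

On $M\times L$, the one-form $\bar\alpha=(1-s)\alpha_0+s\alpha_1$ satisfies $D_{\bar\alpha}p=0$. Also $\delta p=0$, because $p$ does not depend on $y$. By Proposition 2, which does not require flatness, $Z_{\bar\alpha}(p)$ is closed. Hence

$$
Z_{\alpha_1}(p)=Z_{\alpha_0}(p)+dT\,Z_{\bar\alpha}(p).\tag{12}
$$

**Step 3: evaluate.** Since $\delta\alpha_0=0$,

$$H_{\alpha_0}=(k\cdot y+\rho)+w+(dp)^2$$

is a sum of three commuting terms. Proposition 4 and (7) give

$$
Z_{\alpha_0}(p)=I(e^{k\cdot y+\rho})\operatorname{tr}\big(p\,e^{(dp)^2}\big)=\hat A(R)\,\mathrm{ch}(p).
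$$

Combine this with (11), (12) and $d\Omega=0$. We obtain the first formula of the theorem, with

$$
\eta(P)=\big[e^{-\Omega/\hbar}\,TZ_{\bar\alpha}(p)\big]_{2n-1}-T\,\Psi_{\tilde\alpha}(\tilde P).\tag{13}
$$

Every operation in (13) is local on $M$.

This proves (1). Its right side is additive and depends only on $\Xi([P])$. So $[\Psi(P)]$ descends to $K_0(\mathbb A^+)$. Every element of that group is a difference of classes of idempotents, which gives the formula for $cl(\Pi)$. ∎

**Remark.** Locality of $\eta$ also gives the theorem with compact supports. Let $M$ be a real symplectic manifold without boundary, and let two idempotents $P,P'\in M_N(\mathbb A^+)$ agree outside a compact set. Then $\eta(P)-\eta(P')$ has compact support, so

$$
\int_M\Psi(P-P')=\int_M\hat A(R)\,e^{-\Omega/\hbar}\big(\mathrm{ch}(p)-\mathrm{ch}(p')\big).
$$

By [FFS], $\int_M\Psi$ is the canonical trace up to a normalizing constant. This identity is therefore the Fedosov–Nest–Tsygan index theorem.
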